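\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cE}{\mathcal E}
\newcommand{\bx}{\bar x}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\reg}{reg}

\title{Very transitive automorphism groups of affine modifications
with centers of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaliman and Zaidenberg proved that the automorphism group of a hypersurface
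$uv=p(x_1,\dots,x_k)$ is $m$-transitive on the smooth locus for every $m$.
We extend their theorem to any number of equations. The same conclusion holds
for a complete intersection $u^nv_i=p_i(x_1,\dots,x_k)$, $i=1,\dots,c$, with
$c\ge2$, if and only if $u$ vanishes at some smooth point. More generally, this
criterion holds for the modifications of affine space along a hyperplane whose
center is a local complete intersection of codimension at least two in that
hyperplane. The center may be singular or non-reduced. For arbitrary centers
the criterion fails. It becomes true, over any smooth flexible base, after
multiplication by an affine space whose dimension does not depend on the center.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A complex affine variety $X$ is called \emph{flexible} if locally nilpotent
vector fields span its tangent space at each point of the smooth locus
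$\reg X$. For $\dim X\ge 2$ this is equivalent to saying that the group
$\SAut X$ generated by all $\C_+$-actions is $m$-transitive on $\reg X$ for
every $m$ \cite[Thm.~0.1]{AFKKZ}. One of the origins of the subject is the
Transitivity Theorem of Kaliman and Zaidenberg \cite[\S5]{KZ}, which
establishes this property for the hypersurfaces $uv=p(\bx)$, where
$\bx=(x_1,\dots,x_k)$, $k\ge2$, and $p$ is any non-constant polynomial.

Such a hypersurface is the affine modification of $\C^{k+1}$ along the
hyperplane $u=0$ with center $u=p=0$. Any closed subscheme
$\emptyset\ne Z\subsetneq\C^k$ can serve as a center, and the hyperplane can be
taken with a multiplicity $n\ge1$. If $J$ is the ideal of $Z$, the result is
\[
X_n(Z)=\Spec \C[\bx,u][J/u^n].
\]
Thus $X_1(Z)$ is the deformation to the normal cone. For a complete
intersection $Z=\{p_1=\dots=p_c=0\}$ one gets the variety
\begin{equation}\label{eq:ci}
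u^nv_1=p_1(\bx),\quad\dots,\quad u^nv_c=p_c(\bx)
\end{equation}
in $\C^{k+c+1}$. The topology of the varieties \eqref{eq:ci} is studied in
\cite[\S4]{KZ}, but transitivity is proved there only for $c=n=1$. This
suggests the following question.

\smallskip
\noindent\emph{For which centers $Z$ is the automorphism group of $X_n(Z)$
$m$-transitive on the smooth locus for all $m$?}
\smallskip

The proof in \cite{KZ} rests on the symmetry between $u$ and $v$. So does the
theorem of Arzhantsev, Kuyumzhiyan and Zaidenberg \cite{AKZ}, which keeps the
single equation $uv=p$ and replaces $\C^k$ by any flexible variety. For
$c\ge2$ there is no such symmetry, and the evident $\C_+$-actions all preserve
$u$. The closest earlier result we know in this range is due to Asok, Dubouloz,
Wendt and Wittich \cite{ADWW}. They prove the flexibility of the Asanuma
varieties, for which $Z$ is an embedded affine space of codimension at least
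two. Our main theorem gives a necessary and sufficient condition for local
complete intersections.

\begin{thmA}
Let $Z\subset\C^k$ be a local complete intersection, not necessarily reduced or
irreducible. Suppose either that all components of $Z$ have codimension at
least two and $n\ge1$, or that $Z$ is a hypersurface and $n=1$. For $X=X_n(Z)$
the following are equivalent:
\begin{itemize}
\item[(i)] $\SAut X$ is $m$-transitive on $\reg X$ for every $m$;
\item[(ii)] $\Aut X$ is $2$-transitive on $\reg X$;
\item[(iii)] $u$ vanishes at some smooth point of $X$;
\item[(iv)] some point $z\in Z$ satisfies $\dim T_zZ\le \dim_zZ+1$ if $n=1$,
resp.\ $\dim T_zZ=\dim_zZ$ if $n\ge2$.
\end{itemize}
\end{thmA}

For a hypersurface and $n=1$ condition (iv) is automatic, and we recover the
Transitivity Theorem. It is also automatic if $Z$ is reduced. In particular,
the varieties \eqref{eq:ci} with $c\ge2$ are flexible for all reduced complete
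intersections $Z$, whatever their singularities. Theorem A is proved in
Section~\ref{s2} by means of a pointwise statement, Theorem~\ref{local}, which
also allows centers depending on $u$.

One would like to have the equivalence of (i) and (iii) with no hypothesis on
$Z$. In Section~\ref{s3} we show that this is false, already for $n=1$ and a
fat point in the plane. In Section~\ref{s4} we show that it is true stably,
and that $\C^k$ may then be replaced by any smooth flexible variety.

\begin{thmB}
Let $Y$ be a smooth flexible affine variety of dimension $k\ge1$. Let
$X=\Spec A$, where $A$ is a finitely generated algebra with
\[
\C[Y][u]\subset A\subset\C[Y][u,u^{-1}]
\]
which is graded by the powers of $u$; for instance, $A=\C[Y][u][J/u^n]$ for an
arbitrary ideal $J\subset\C[Y]$. Let $N\ge3k+5$, or merely $N\ge 2k+5$ if
$Y=\C^k$. Then $X\times\C^N$ is flexible if and only if $u$ vanishes at some
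smooth point of $X$.
\end{thmB}

Several ingredients come from earlier work. A general projection is used to
straighten a smooth center in \cite{BB} and \cite{LT}. Danielewski's
isomorphism of cylinders \cite{Dan} was applied in families by Dubouloz
\cite{Du} to the cylinder over the Russell cubic, which Poloni \cite{Po} has
since proved to be flexible. The reduction of Theorem B to an affine space over
a function field adapts an idea of Kaliman, Kutzschebauch and Truong
\cite{KKT}, who proved the subellipticity of blow-ups of flexible manifolds
along smooth centers. Lemma~\ref{cyl} is akin to Asanuma's stable isomorphisms
\cite{As}. A local counterpart of Theorem B is Banecki's theorem that smooth
stably rational varieties are stably uniformly rational \cite{Ba}. The two main
new steps are Lemma~\ref{push}, which disposes of the components of the center
that cannot be straightened, and the construction in Section~\ref{s4} of a
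cylinder over a prescribed smooth point.

\section{Modifications along a hyperplane}\label{s1}

\noindent\textbf{Conventions.} Varieties are reduced and irreducible, and they
are defined over $\C$ unless another field is named. We write $X_f$ for the
open set $f\neq0$, and LND for locally nilpotent derivation. We use three
standard facts on an LND $\partial$ of a domain of characteristic zero
\cite[Ch.~1]{Fr}. It annihilates all units. If $a$ divides $\partial a$, then
$\partial a=0$. If the domain is affine and $\mathbb Z$-graded, then the top
homogeneous component of $\partial$ is an LND.

\begin{defin}
Let $A$ be a domain containing $\mathbb Q$, with a distinguished element $u$.
A point $Q\in\Spec A$ with $u(Q)=0$ is \emph{movable} if
$(\partial^ju)(Q)\ne0$ for some LND $\partial$ of $A$ and some $j\ge1$.
\end{defin}

For a closed point of a complex variety this means that $u$ is a non-constant
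polynomial on the orbit of $Q$ under some $\C_+$-action.

\begin{lemma}[Localization]\label{loc}
Let $A$ be an affine domain over a field of characteristic zero, and let
$S\subset A$ be a multiplicative set of elements not vanishing at $Q$. If $Q$
is movable in $\Spec S^{-1}A$, then it is movable in $\Spec A$.
\end{lemma}

\begin{proof}
An LND $\partial$ of $S^{-1}A$ annihilates $S$ and the ground field. For a
suitable $f\in S$ the derivation $f\partial$ preserves $A$, and
$(f\partial)^j=f^j\partial^j$.
\end{proof}

\begin{lemma}[A transitivity criterion]\label{crit}
Let $X$ be an affine variety and $u\in\C[X]$. Suppose that
$X_u\simeq Y\times\C^*$, where $u$ is the coordinate on $\C^*$ and $Y$ is
smooth, flexible and of positive dimension.

(a) If $X$ has a movable closed point, then $X_u$ and all movable closed points
lie in one open orbit of $\SAut X$. The group is $m$-transitive on this orbit
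for every $m$.

(b) If $u$ has no zero on $\reg X$, then $\Aut X$ is not $2$-transitive on
$\reg X$.
\end{lemma}

\begin{proof}
(a) Each LND of $\C[Y]$, multiplied by a power of $u$, is an LND of $\C[X]$.
Hence each fibre $u=\gamma\ne0$ lies in one orbit. A suitable $\C_+$-orbit of a
movable point meets all these fibres. So there is an orbit as stated, and it is
open, being a union of translates of $X_u$. On an affine variety of dimension
at least two, the group $\SAut X$ is $m$-transitive on an open orbit for every
$m$ \cite[Thm.~2.2]{AFKKZ}.

(b) Here $\reg X=Y\times\C^*$. The units on the flexible variety $Y$ are
constant, so the units on $\reg X$ are the functions $\gamma u^j$. Therefore
every automorphism permutes the fibres of $u$ on $\reg X$.
\end{proof}

\noindent\textbf{Notation.} Until the end of Section~\ref{s2},
$I\subset\C[\bx,u]$ is a proper ideal containing $u^n$,
\[
X=\Spec\C[\bx,u][I/u^n],
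\]
and $Z\subset\C^k=\{u=0\}$ is the scheme defined by $I+(u)$. The variety
$X_n(Z)$ corresponds to $I=(u^n,J)$. We have $X_u=\C^k\times\C^*$, and each
point of $X$ with $u=0$ lies over a point of $Z$. We say that the center is a
\emph{complete intersection at $z\in Z$} if $I=(u^n,p_1,\dots,p_c)$ near $z$,
where $c=k-\dim_zZ$.

\begin{lemma}[Local equations]\label{eqs}
Let the center be a complete intersection at $z$. Then, over a neighbourhood of
$z$, the variety $X$ is given by the equations $u^nv_i=p_i$, $i=1,\dots,c$.
If $X=X_n(Z)$, then $X$ has a smooth point with $u=0$ over $z$ if and only if
$z$ is as in condition (iv) of Theorem A.
\end{lemma}

\begin{proof}
The sequence $u^n,p_1,\dots,p_c$ is regular near $z$, so the first statement is
Davis's presentation of a modification \cite{Da}, \cite[Prop.~1.1(c)]{KZ}.
For $X_n(Z)$ we can take the $p_i$ independent of $u$. At a point with $u=0$
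the differentials of the equations are $v_i\,du-dp_i$ if $n=1$, and $-dp_i$ if
$n\ge2$. They are independent for some $(v_1,\dots,v_c)$ exactly when the rank
of $dp_1,\dots,dp_c$ at $z$ is at least $c-1$, resp.\ equal to $c$.
\end{proof}

\begin{lemma}[Disjoint centers]\label{disj}
Let $B$ be a domain and $0\ne u\in B$. Let $I',I''$ be comaximal ideals
containing $u^n$. Put
\[
A=B[(I'\cap I'')/u^n],\qquad A'=B[I'/u^n],\qquad A''=B[I''/u^n].
\]
Then $A=A'\cap A''$. If $0\ne\xi\in A'\cap uA''$, then $\xi\in A$ and
$A_\xi=A'_\xi$.
\end{lemma}

\begin{proof}
Choose $e\in I'$ with $1-e\in I''$. Then $A_{1-e}=A'_{1-e}$ and $A_e=A''_e$.
An element of $A'\cap A''$ is thus carried into $A$ both by a power of $e$ and
by a power of $1-e$, so it lies in $A$. If $a\in A'$, then $u^ja\in A''$ for
some $j$, whence $\xi^ja\in A'\cap A''=A$.
\end{proof}

\section{$\C_+$-actions on the varieties $u^nv_i=p_i$}\label{s2}

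We deduce Theorem A from the following result. Apart from the bound on the
codimension, it imposes conditions on the center at one point only.

\begin{thm}\label{local}
Suppose that all components of $Z$ have codimension at least two in $\C^k$.
Let $Q$ be a smooth closed point of $X$ with $u(Q)=0$, lying over $z\in Z$.
Assume that the center is a complete intersection at $z$ and, if $n\ge2$, that
$Z$ is smooth at $z$. Then $Q$ is movable.
\end{thm}

The proof occupies Lemmas \ref{straight}--\ref{push}. Take $z$ as the origin,
and put
\[
d=\dim_zZ=k-c,\qquad \varepsilon=\dim T_zZ-d.
\]
Then $c\ge2$. If $n\ge2$, then $\varepsilon=0$. If $n=1$, then $X=X_1(Z)$, and
$\varepsilon\le1$ by Lemma~\ref{eqs}. A dot will denote the derivative of a
polynomial in one variable.

\begin{lemma}[Straightening a part of the center]\label{straight}
There are independent linear forms $y_1,\dots,y_d$ on $\C^k$ with the following
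property. Let $R$ be the local ring of $\C[y_1,\dots,y_d]$ at the origin, and
let $B=R\otimes_{\C[y]}\C[\bx,u]$. Then $B$ is a polynomial ring
$R[u,s,w_2,\dots,w_c]$, and $IB=I'\cap I''$ with comaximal ideals $I',I''$,
such that:
\begin{itemize}
\item[(a)] $I'=(u^n,F,w_2,\dots,w_c)$ vanishes at $z$, where $F\in R[u][s]$ is
monic in $s$. Put $P=F|_{u=0}\in R[s]$. Then $F=P$ if $n=1$, and
$(P,\dot P)=R[s]$ if $\varepsilon=0$.
\item[(b)] The ideal $(u^n,F,w_2,\dots,w_{c-1})$ of
$B_0=R[u,s,w_2,\dots,w_{c-1}]$ contains an element $e_0\equiv1\bmod I''$.
\item[(c)] If $c=2$, then $w_2\chi(w_2)\equiv1\bmod I''$ for some polynomial
$\chi$ over $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z_1$ be the union of the components of $Z_{\rm red}$ through $z$; they all
have dimension $d$. Let $Z_2$ be the union of the other components. Let
$Z_1^\circ$ be the set of points $z'\in Z_1\setminus Z_2$ such that
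$I=(u^n,p_1,\dots,p_c)$ near $z'$ and $\dim T_{z'}Z\le d+\varepsilon$. This set
is open in $Z_1$ and contains $z$, so it is dense in $Z_1$.

Let $L\subset\C^k$ be a general linear subspace of dimension $c$. Bertini's
theorem, applied on $\C^k\setminus\{z\}$ and on the hyperplane at infinity,
gives the following.
\begin{itemize}
\item[(1)] $L\cap Z_1$ is a finite subset of $Z_1^\circ$. At its points other
than $z$, the reduced scheme $Z_1$ is smooth and transversal to $L$.
\item[(2)] $\dim(L\cap Z_2)\le c-2$.
\item[(3)] At infinity, $L$ misses $Z_1$ and meets $Z_2$ in dimension at most
$c-3$.
\end{itemize}
Moreover, $\dim(L\cap T_{z'}Z)\le\varepsilon$ for all $z'\in L\cap Z_1$. For
$z'=z$ this holds since $L$ is general. For $z'\neq z$ it follows from (1),
because $T_{z'}Z_1$ has codimension at most $\varepsilon$ in $T_{z'}Z$.

Let $y_1,\dots,y_d$ be equations of $L$. By (3), the projection $y$ is finite on
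$Z_1$, and also on $Z_2$ if $c=2$. Since $Z_1\cap Z_2$ misses $L$, it becomes
empty over $R$. Thus $IB=I'\cap I''$ with comaximal ideals $I'$ and $I''$
supported on $Z_1$ and $Z_2$.

The algebra $B/I'$ is finite over the local ring $\Lambda=R[u]/(u^n)$. It is
also flat, because at each point of $L\cap Z_1$ the functions $p_1,\dots,p_c$
restrict to a regular sequence on the closed fibre $L$. Hence it is free. Its
closed fibre $\Gamma$ is a finite subscheme of $L$ whose tangent spaces have
dimension at most $\varepsilon\le1$.

Complete $y$ to a system of linear coordinates by general forms
$s,w_2,\dots,w_c$. Then $s$ embeds $\Gamma$ in the line. By Nakayama's lemma,
$B/I'$ has a $\Lambda$-basis $1,s,\dots,s^{\ell-1}$, where $\ell$ is the length
of $\Gamma$. Therefore
\[
I'=(u^n,F,w_2-h_2,\dots,w_c-h_c)
\]
with $F$ monic of degree $\ell$ and $h_j\in R[u,s]$. For $n=1$ we take $F$
independent of $u$. If $\varepsilon=0$, then $\Gamma$ is reduced, so
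$(P,\dot P)=R[s]$. Replacing $w_j$ by $w_j-h_j$ gives (a) and does not change
the ring $B_0$.

The inclusion $B_0\subset B$ corresponds to the projection along a general line
in $L$. By (3) this projection is finite on $Z_1$ and $Z_2$. By (2) the
parallels to this line through the points of $\Gamma$ miss $Z_2$. So the images
of $V(I')$ and $V(I'')$ in $\Spec B_0$ are closed, and they are disjoint over
the closed point of $R$. The first image is finite over $R$, hence the two are
disjoint. This means that $I'\cap B_0$ and $I''\cap B_0$ are comaximal, which
proves (b).

If $c=2$, then $B/I''$ is finite over $R$ and so has finitely many closed
points. Replace $w_2$ by $w_2+\gamma e_0$ with $\gamma\in\C$ general. This
preserves (a) and (b) and makes $w_2$ a unit of $B/I''$. Its inverse is integral
over $R$, hence is a polynomial in $w_2$ over $R$. This proves (c).
\end{proof}

Let $A,A',A''$ be the rings attached to $B,I',I''$ as in Lemma~\ref{disj}. Thus
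$A$ is a localization of $\C[X]$.

\begin{lemma}[Splitting off a variable]\label{split}
We can write $A'=C[t]$, where $t$ is a variable over $C$, and $C$ is a
polynomial ring in $c-2$ variables over
\[
R[u,\sigma,v]/(uv-P(\sigma)).
\]
This can be done so that there is an element $e\in uC$ with $e\in1+uA''$, and
so that $\sigma=s$ if $n=1$.
\end{lemma}

\begin{proof}
Put $t_j=w_j/u^n$. Then $A'=R[u,s,F/u^n][t_2,\dots,t_c]$. Note also that
$I''\subset uA''$. If $n=1$, take $\sigma=s$, $v=P(s)/u$, $t=t_c$,
$C=R[u,s,v,t_2,\dots,t_{c-1}]$ and $e=e_0$.

Let $n\ge2$. We make Danielewski's change of variables. Let $S$ be an
indeterminate and $\mathfrak a=(u,P(S))\subset R[u,S]$. Since $(P,\dot P)=(1)$,
Newton's method gives $H\in R[u,S]$ with
\[
H\equiv S\bmod\mathfrak a,\qquad F(H)\equiv0\bmod\mathfrak a^n.
\]
Put
\[
\sigma=s+ut_2,\qquad v=P(\sigma)/u,\qquad t'=(s-H(\sigma))/u^n.
\]
We claim that the rings $D=R[u,s,F(s)/u^n,t_2]$ and $D_1=R[u,\sigma,v,t']$
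coincide.

In $D_1$ we have $P(\sigma)\equiv0\bmod u$ and $s=H(\sigma)+u^nt'$. Hence
$s\equiv\sigma\bmod u$ and $F(s)\equiv F(H(\sigma))\equiv0\bmod u^n$. This gives
$D\subset D_1$. In $D$ we have $P(\sigma)\equiv F(s)\equiv0\bmod u$, so
$v\in D$. It follows that $s$ and $H(\sigma)$ are roots of $F$ modulo $u^nD$
which agree modulo $uD$. As $\dot P(s)$ is a unit modulo $uD$, they agree
modulo $u^nD$. So $t'\in D$, and the claim follows.

The elements $u,\sigma,t'$ generate the same field over $R$ as $u,s,t_2$, so
they are algebraically independent. Thus $D_1$ is the polynomial ring in $t'$
over $R[u,\sigma,v]/(uv-P(\sigma))$.

If $c\ge3$, take $C=D_1[t_3,\dots,t_{c-1}]$, $t=t_c$ and $e=e_0$. If $c=2$,
take $C=R[u,\sigma,v]$ and $t=t'$. The element
$\omega=u^{n-1}\sigma=w_2+u^{n-1}s$ belongs to $uC$. By
Lemma~\ref{straight}(c), the element $e=\omega\chi(\omega)$ belongs to
$1+uA''$.
\end{proof}

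The ring $A'$ has an LND which moves $u$ and annihilates $t$. We have little
control over $I''$, and this derivation need not preserve $A$. The next lemma
replaces $t$ by a variable to which Lemma~\ref{disj} applies.

\begin{lemma}[Removing the rest of the center]\label{push}
Let $Q$ be a point of $\Spec A'$ with $u(Q)=0$. There is an
$R[u]$-automorphism $\alpha$ of $A'$ with
$\alpha(\sigma)\equiv\sigma\bmod uA'$ such that $\xi=\alpha(t)$ belongs to
$uA''$ and $\xi(Q)\ne0$.
\end{lemma}

\begin{proof}
Since $A'\subset A''[1/u]$, we can choose $r\ge1$ with
$u^r\sigma,\,u^rt\in uA''$. Put $M=r+1$ and
\[
\tau=t+\gamma+(e/u)^M,
\]
where $\gamma\in\C$ is such that $\tau(Q)\ne0$. Then $A'=C[\tau]$ and
$u^M\tau\in1+uA''$. Define $b\in\C[u,\tau]$ by
\[
\tau(1-u^M\tau)^{M+1}=\tau+u^Mb.
\]
The left side belongs to $u^{-M}A''\cdot u^{M+1}A''=uA''$.

Let $\delta$ be the LND of $C[\tau]$ with $\delta\sigma=u$ and
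$\delta v=\dot P(\sigma)$ which annihilates $R$, $u$, $\tau$ and the $c-2$
remaining variables. The automorphism $\beta=\exp(b\delta)$ fixes $\tau$ and
sends $\sigma$ to $\sigma+ub$. Let $\alpha_0$ be the $C$-automorphism of $C[t]$
with $\alpha_0(t)=\tau+u^r\sigma$, and put $\alpha=\beta\circ\alpha_0$. Then
$\alpha(\sigma)=\sigma+ub$ and
\[
\xi=\tau+u^r(\sigma+ub)=(\tau+u^Mb)+u^r\sigma\in uA''.
\]
Finally, $\xi\equiv\tau\bmod uA'$, so $\xi(Q)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Since $A_{1-e_0}=A'_{1-e_0}$ and $e_0(z)=0$, we may regard $Q$ as a regular
point of $\Spec A'$. Take $\alpha$ and $\xi$ from Lemma~\ref{push}. Let $Q'$ be
the point defined by $f(Q')=\alpha(f)(Q)$ for $f\in A'$. It is a regular point
over the closed point of $R$, with $u(Q')=0$ and $\sigma(Q')=\sigma(Q)$.

Let $\partial$ be the LND of $A'=C[t]$ with $\partial\sigma=v$ and
$\partial u=\dot P(\sigma)$ which annihilates $R$, $v$, $t$ and the remaining
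variables. Then
\begin{equation}\label{eq:der}
\partial^ju=v^{j-1}P^{(j)}(\sigma),\qquad j\ge1.
\end{equation}
If $\varepsilon=0$, then $(P,\dot P)=(1)$, so \eqref{eq:der} with $j=1$ does not
vanish at $Q'$. If $\varepsilon=1$, then $n=1$ and $\sigma=s$. The hypersurface
$P=0$ in $\Spec R[s]$ is then singular at the image of $Q'$, since its local
ring there is that of $Z$ at $z$. As $uv=P$ is regular at $Q'$, we get
$v(Q')\ne0$. So \eqref{eq:der} with $j=\deg P$ does not vanish at $Q'$.

In both cases the LND $\partial_1=\alpha\partial\alpha^{-1}$ satisfies
$(\partial_1^ju)(Q)=(\partial^ju)(Q')\ne0$. It annihilates $\xi$, so it extends
to an LND of $A'_\xi$. By Lemma~\ref{disj} this ring equals $A_\xi$, which is a
localization of $\C[X]$ at elements not vanishing at $Q$. Now apply
Lemma~\ref{loc}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Clearly (i) implies (ii). By Lemma~\ref{crit}(b), (ii) implies (iii). By
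Lemma~\ref{eqs}, (iii) and (iv) are equivalent. By Lemma~\ref{crit}(a), to
deduce (i) from (iii) it suffices to show that every smooth closed point $Q$
with $u(Q)=0$ is movable. Let $z\in Z$ be its image.

If $Z$ has codimension at least two, Theorem~\ref{local} applies, because for
$n\ge2$ the point $z$ is smooth by Lemma~\ref{eqs}. If $X=\{uv=p\}$, choose
linear coordinates such that $p$ is monic in $x_1$, and such that
$p_{x_1}(z)\ne0$ in case $dp(z)\ne0$. In case $dp(z)=0$ we have $v(Q)\ne0$. As
in \eqref{eq:der}, the LND $v\,\partial/\partial x_1+p_{x_1}\partial/\partial u$
shows that $Q$ is movable.
\end{proof}

Theorem~\ref{local} and Lemmas \ref{crit} and \ref{eqs} also give the
following.

\begin{cor}\label{cor}
(a) Let $Z\subset\C^k$ be any closed subscheme of codimension at least two which
has a smooth point, for instance a reduced one. Then $\SAut X_n(Z)$ has an open
orbit on which it is $m$-transitive for all $m$. This orbit contains all points
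with $u\ne0$ and all smooth points over the local complete intersection locus
of $Z$.

(b) Let $c\ge2$ and $p_1,\dots,p_c\in\C[\bx,u]$. Suppose that the polynomials
$p_i(\bx,0)$ define a non-empty smooth scheme of pure codimension $c$ in
$\C^k$. Then the variety $u^nv_i=p_i(\bx,u)$, $i=1,\dots,c$, is smooth and
flexible for every $n\ge1$.
\end{cor}

\begin{ex}
The threefold $uv_1=x^2$, $uv_2=y^2$ violates condition (iv), so it is not
flexible. The threefold $uv_1=x^2(x-1)$, $uv_2=y^2$ is singular along the
divisor lying over the same fat point. It is nevertheless flexible, because the
other point of its center has a one-dimensional tangent space.
\end{ex}

\section{A center for which transitivity fails}\label{s3}

We show that the complete intersection hypothesis cannot be omitted from
Theorem A. The proof uses Makar-Limanov's method of homogeneous derivations
\cite{ML}.

\begin{prop}\label{counter}
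Let $Z\subset\C^2$ be defined by the ideal $(x^4+y^4)+(x,y)^6$, and let
$X=X_1(Z)$. Then $u$ vanishes at a smooth point of $X$, but every LND of
$\C[X]$ annihilates $u$. The group $\Aut X$ is not $2$-transitive on $\reg X$.
\end{prop}

\begin{proof}
Consider the hypersurface
\[
\widetilde X=\{\tau^2v=a^4+b^4\}\subset\C^4.
\]
Its singular locus is the line $\tau=a=b=0$, so it is normal. The sixth roots
of unity act by $(\tau,a,b,v)\mapsto(\zeta\tau,\zeta^{-1}a,\zeta^{-1}b,v)$,
freely outside this line. The invariants are generated by
\[
u=\tau^6,\quad x=\tau a,\quad y=\tau b,\quad v=\frac{x^4+y^4}u,\quad
a^ib^{6-i}=\frac{x^iy^{6-i}}u\quad(0\le i\le6).
\]
So the quotient is $X$. Since $X$ is normal, it is smooth at a general point of
the divisor $u=0$.

The map $\widetilde X\to X$ is finite and \'etale in codimension one. Hence an
LND of $\C[X]$ extends to a derivation of $\C[\widetilde X]$. By Vasconcelos's
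theorem on integral extensions \cite{Va}, the extension is locally nilpotent.
It is thus enough to show that every LND $\partial$ of $\C[\widetilde X]$
annihilates $\tau$.

Put $\deg\tau=-1$, $\deg v=2$ and $\deg a=\deg b=0$. Homogeneous elements of
negative degree are divisible by $\tau$, and those of positive degree by $v$.
If $\partial$ has no component of positive degree, then $\tau$ divides
$\partial\tau$, so $\partial\tau=0$. Otherwise its top component $\bar\partial$
is a non-zero LND such that $v$ divides $\bar\partial v$, so
$\bar\partial v=0$. A general orbit of $\bar\partial$ then gives non-zero
polynomials $\tau,a,b$ in one variable, not all constant, with
$v_0\tau^2=a^4+b^4$ and $v_0\in\C^*$. They are pairwise coprime, because the
orbit misses the singular line. Let $\Delta$ be the largest of the degrees of
$\tau^2,a^4,b^4$. The Mason--Stothers inequality gives
\[
\Delta\le\deg(\tau ab)-1\le\Delta/2+\Delta/4+\Delta/4-1,
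\]
a contradiction.

Since $u\,\partial/\partial x$ and $u\,\partial/\partial y$ are LNDs of $\C[X]$,
the common kernel of all LNDs is exactly $\C[u]$. Consequently every
automorphism of $X$ permutes the fibres of $u$.
\end{proof}

\begin{rem}
The variety $\widetilde X$ is $X_2(Z_0)$ for the reduced plane curve
$Z_0=\{a^4+b^4=0\}$. So the restriction $n=1$ for hypersurfaces in Theorem A
cannot be omitted either.
\end{rem}

\section{Arbitrary centers over a flexible base}\label{s4}

We deduce Theorem B from the next proposition, which we need over a field that
is not algebraically closed.

\begin{prop}\label{stable}
Let $X=\Spec A$ be an affine variety over a field $K$ of characteristic zero,
and let $u\in A$ be such that $A_u$ is a polynomial ring
$K[u^{\pm1}][x_1,\dots,x_k]$. Let $Q$ be a smooth closed point with $u(Q)=0$.
Suppose that $Q$ has a principal open neighbourhood of the form $V\times\Gm$ on
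which $u=f/\theta$, where $f\in K[V]$ and $\theta$ is the coordinate on $\Gm$.
Then some point of $X\times\A^{2k+2}$ over $Q$ is movable.
\end{prop}

We use two known results.

\smallskip
\noindent\textbf{Gabber's presentation lemma} \cite[Thm.~3.1.1]{CHK}.
\emph{Let $V$ be a smooth affine variety of dimension $k$ over an infinite
field, $D\subsetneq V$ a reduced closed subscheme, and $o\in D$. There are a
morphism $\varphi=(\psi,\varphi_k):V\to\A^{k-1}\times\A^1$, an open set
$\Omega\subset\A^{k-1}$ and an open neighbourhood $U\subset\psi^{-1}(\Omega)$ of
$o$ with the following properties. The map $\psi|_D$ is finite, and
$D\cap U=D\cap\psi^{-1}(\Omega)$. The map $\varphi|_U$ is \'etale and restricts
to a closed embedding of $D\cap U$ in $\Omega\times\A^1$. Finally,
$U\cap\varphi^{-1}(\varphi(D\cap U))=D\cap U$.}

\smallskip
\noindent\textbf{The affine Horrocks theorem} \cite[Thm.~3]{Qu}.
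\emph{Let $R$ be a commutative ring. A finitely generated projective
$R[s]$-module which becomes free after inverting a monic polynomial is free.}
\smallskip

In the next two lemmas we keep the assumptions of Proposition~\ref{stable}.

\begin{lemma}[An \'etale model]\label{model}
There are a ring $R=K[q_1,\dots,q_{k-1}]_h$, a monic polynomial $P\in R[q_k]$ of
positive degree and an element $g\in A$ with $g(Q)\ne0$ such that the following
holds. Put $C=R[q_k,v^{\pm1}]$, and make it a $K[u]$-algebra by $u=P/v$. Then
there is an \'etale $K[u]$-homomorphism $C\to A_g$ which is an isomorphism
modulo each power of $u$.
\end{lemma}

\begin{proof}
Replace $V$ by a smooth principal neighbourhood of the image $o$ of $Q$. Apply
Gabber's lemma to $D=\{f=0\}_{\rm red}$, and shrink $\Omega$ to a principal open
set $\Spec R$. The images of the components of $D\cap U$ are hypersurfaces in
$\Spec R[q_k]$, finite over $R$. So they are defined by monic irreducible
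polynomials $P_i$. Each $\varphi^*P_i$ is a reduced equation in $U$ of the
corresponding component. Hence $f=\epsilon\,\varphi^*P$ on $U$, where $P$ is a
product of powers of the $P_i$ and $\epsilon$ is a unit.

The map $(\varphi,\theta/\epsilon):U\times\Gm\to\Spec C$ is \'etale and
preserves $u$. It is an isomorphism over the reduced zero locus of $u$. Being
\'etale, it is also an isomorphism over each scheme $u^j=0$.

The set $\psi^{-1}(\Omega)\times\Gm$ is principal in $X$. The complement of
$U\times\Gm$ in it is closed and misses $u=0$, so some function congruent to $1$
modulo $u$ vanishes on this complement. Inverting that function gives $X_g$.
\end{proof}

The open set $X^\circ=X_u\cup X_g$ is smooth and contains $Q$.

\begin{lemma}[A cylinder in an affine bundle]\label{cyl}
There are a torsor $\cE\to X^\circ$ under a vector bundle of rank $k$ and a
regular function $\eta$ on $\cE$ with the following properties. The vector
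bundle is trivial on $X_u$ and on $X_g$. The function $\eta$ has no zero on
$u=0$. The open set $\cE_\eta$ is isomorphic over $K[u]$ to
\[
T=\Spec C[w_1,\dots,w_k].
\]
\end{lemma}

\begin{proof}
We treat $x,q,w$ as columns of length $k$. Multiplying the $x_i$ by powers of
$u$, we may assume that $x_i\in A$. Let $q^\circ$ be the image of $q$ in
$A_g^k$. Since $C_u=K[q]_{hP}[u^{\pm1}]$, both $(u,x)$ and $(u,q^\circ)$ are
\'etale coordinates on $X_{gu}$. So $dx=M\,dq^\circ$ in the module of
differentials of $A_{gu}$ over $K[u]$, with $M\in{\rm GL}_k(A_{gu})$. Choose
$r\ge1$ so large that:
\begin{itemize}
\item $u^ra\in K[u,x]$ for all $a$ in a finite set of generators of $A$;
\item $u^rM$ and $u^rM^{-1}$ have entries in $A_g$;
\item $u^r\,dx=(u^rM)\,dq^\circ$ in the module of differentials of $A_g$ over
$K[u]$.
\end{itemize}
Put $l=3r+1$. Define $\cE$ by gluing $X_u\times\A^k$, with fibre coordinates
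$q$, to $X_g\times\A^k$, with fibre coordinates $w'$, by the rule
\begin{equation}\label{eq:glue}
w'=u^{-l}M(q^\circ-q).
\end{equation}
On the second chart, $q=q^\circ-u^lM^{-1}w'$ is regular and congruent to
$q^\circ$ modulo $u^2$. Hence $\eta=h(q)P(q)/u$ is regular on $\cE$. On $u=0$
it equals the image of the unit $hv$ of $C$, so it has no zero there.

\smallskip
\emph{Step 1: a morphism $T\to X$.}
Let $\widehat C\subset\widehat{C[w]}$ be the $u$-adic completions; $u$ is not a
zero divisor in them. Lemma~\ref{model} gives a $K[u]$-homomorphism
$\iota:A_g\to\widehat C$ with $\iota(q^\circ)=q$. Choose $\tilde x\in C^k$ with
$\tilde x=\iota(x)+u^lb$, where $b\in\widehat C^k$. Define
\[
\pi^*:A_u\to C_u[w],\qquad u\mapsto u,\quad x\mapsto\tilde x+u^lw.
\]
For a generator $a=G(u,x)/u^r$ of $A$ we have
$G(u,\tilde x+u^lw)\equiv u^r\iota(a)\bmod u^l$. It follows that
$\pi^*(A)\subset C[w]$ and that
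\begin{equation}\label{eq:cong}
\pi^*\equiv\iota \bmod u^{l-r}
\end{equation}
on $A$. In particular, $\pi^*g$ is a unit modulo $u$. So we have a morphism
$\pi:T\to X^\circ$, and $\pi^*$ extends to a homomorphism
$A_g\to\widehat{C[w]}$ which still satisfies \eqref{eq:cong}.

\smallskip
\emph{Step 2: lifting to $\cE$.}
Over $u\ne0$, the pair $(\pi,q)$ is an isomorphism of $T_u$ onto
$X_u\times\{hP\ne0\}=\cE_{u\eta}$. We show that it extends over $u=0$. By
\eqref{eq:cong}, the difference $\pi^*-\iota$ is a $K[u]$-derivation from $A_g$
to $u^{l-r}\widehat{C[w]}/u^{2(l-r)}\widehat{C[w]}$. Applying it to the relation
$u^rdx=(u^rM)dq^\circ$ gives
\[
u^{r+l}(w+b)\equiv\pi^*(u^rM)\,(\pi^*q^\circ-q)\bmod u^{2(l-r)}.
\]
Here $2(l-r)=r+l+1$. Therefore the pull-backs of the functions \eqref{eq:glue}
are regular on $\pi^{-1}(X_g)$, and
\begin{equation}\label{eq:w}
w'\equiv w+b\bmod u.
\end{equation}
We obtain a birational morphism $T\to\cE$.

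\smallskip
\emph{Step 3: the image.}
By \eqref{eq:cong} and \eqref{eq:w}, this morphism maps the locus $u=0$ of $T$,
which is $\Spec(C/uC)\times\A^k$, isomorphically onto the locus $u=0$ of $\cE$.
So it is injective, with image $\cE_\eta$. Since $\cE$ is smooth, it is an open
embedding by Zariski's Main Theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
We use Jouanolou's device. Let $X^\sharp\subset X\times\A^2$ be the principal
open set $y_1u+y_2g\ne0$. It is affine and maps onto $X^\circ$. The pull-back
$\cE^\sharp$ of $\cE$ to $X^\sharp$ therefore has a section, and we regard it as
a vector bundle. Choose $k$ global sections which form a basis over $u\ne0$,
and $k$ more which form a basis over $g\ne0$. They define a split surjection
\[
X^\sharp\times\A^{2k}\to\cE^\sharp
\]
whose kernel is trivial over $u\ne0$. In this way $X^\sharp\times\A^{2k}$
becomes a vector bundle over $\cE^\sharp$, trivial over $u\ne0$.

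Let $W\subset X^\sharp\times\A^{2k}$ be the set $\eta\ne0$. It is a principal
open subset of $X\times\A^{2k+2}$, and it contains points over $Q$. By
Lemma~\ref{cyl} it is a vector bundle over $T\times_{X^\circ}X^\sharp$. The row
$(u,\pi^*g)$ is unimodular over $C[w]$, so it can be completed to an invertible
$2\times2$ matrix. Hence
\[
T\times_{X^\circ}X^\sharp\simeq T\times\A^1\times\Gm=\Spec R_1[q_k]
\]
for an $R[v^{\pm1}]$-algebra $R_1$. The bundle $W$ becomes trivial after
inverting $u=P/v$, that is, after inverting the monic polynomial $P$. By the
affine Horrocks theorem it is trivial. Thus $W\simeq\Spec R_2[q_k]$ for an
$R[v^{\pm1}]$-algebra $R_2$, and $u=P(q_k)/v$. For the LND
$\partial=\partial/\partial q_k$ the function $\partial^{\deg P}u$ is a unit.
Lemma~\ref{loc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Necessity follows from Lemma~\ref{crit}(b). For sufficiency, by
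Lemma~\ref{crit}(a) we must show that all smooth closed points of
$X\times\C^N$ with $u=0$ are movable. It suffices to treat the least admissible
$N$. Using the translations of $\C^N$, it also suffices to find one movable
closed point over each smooth closed point $Q\in X$ with $u(Q)=0$.

First let $A$ be any $\mathbb Z$-graded affine domain over a field $K$ of
characteristic zero, with $K$ in degree $0$, $\deg u=1$ and
$A_u=K[u^{\pm1}][x_1,\dots,x_k]$. Adjoin a variable $\theta$ of degree $-1$. The
ring $A[\theta^{\pm1}]$ is a Laurent polynomial ring in $\theta$ over its part of
degree zero, which contains $f=u\theta$. So Proposition~\ref{stable}, with $k+1$
in place of $k$, applies to $\Spec A[\theta]$ at the point $(Q,1)$. We conclude:
\begin{itemize}
\item[($*$)] over each smooth closed point $Q\in\Spec A$ with $u(Q)=0$ there is a
movable point of $\Spec A\times\A^{2k+5}$.
\end{itemize}
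The condition $\partial^ju\ne0$ is open, so this point may be taken closed. This
settles the case $Y=\C^k$.

In general, let $y_0\in Y$ be the image of $Q$. Choose LNDs
$\delta_1,\dots,\delta_k$ of $\C[Y]$ which span $T_{y_0}Y$, and consider the
automorphism
\[
\Phi(y,a)=\bigl(\exp(a_1\delta_1)\cdots\exp(a_k\delta_k)(y),\,a\bigr)
\]
of $Y\times\C^k$. Put $B=\Phi^*\C[Y]$, so that $\C[Y][a]=B[a]$. Let $K$ be the
field of fractions of $B$, and let $A_K=(B\setminus0)^{-1}A[a]$. This is a graded
affine domain over $K$, with $K$ in degree $0$, and
\[
(A_K)_u=K[u^{\pm1}][a_1,\dots,a_k].
\]
The first component of $\Phi(y_0,a)$ is a dominant, generically finite map
$\C^k\to Y$. Hence the generic point of $\{Q\}\times\C^k$ is a closed point of
$\Spec A_K$. It is regular, and so smooth over $K$. By ($*$) and
Lemma~\ref{loc}, there is an LND $\partial$ on $X\times\C^k\times\C^{2k+5}$ such
that some $\partial^ju$ does not vanish identically on $\{Q\}\times\C^{3k+5}$.
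This gives the required movable point.
\end{proof}

For centers of small embedding dimension no additional factor is needed.

\begin{cor}
Let $Z\subset\C^k$ be an arbitrary non-empty closed subscheme whose Zariski
tangent spaces have dimension at most $t$, where $k\ge6t+8$. Then conditions
(i), (ii) and (iii) of Theorem A are equivalent for $X_n(Z)$, for every
$n\ge1$.
\end{cor}

\begin{proof}
Put $r=2t+1$. The secant, tangent and asymptotic directions of $Z$ form a set of
dimension at most $2t$. So a general linear projection maps $Z$ isomorphically
onto a closed subscheme $Z_0\subset\C^r$. After a triangular change of
coordinates, $Z=Z_0\times\{0\}$. Then $X_n(Z)\simeq X_n(Z_0)\times\C^{k-r}$ with
$k-r\ge2r+5$. Apply Theorem B and Lemma~\ref{crit}(b).
\end{proof}

Proposition~\ref{counter} shows that Theorem B is false for $N=0$, but we do not
claim that our bounds on $N$ are optimal. The following questions are not
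settled here.

\smallskip
\noindent\textbf{Questions}

\noindent\textbf{A)} \emph{Is $X_1(Z)$ flexible for every reduced $Z$?}
In codimension at least two, Corollary~\ref{cor}(a) leaves open only the smooth
points over the locus where $Z$ is not a local complete intersection. Centers
having both divisorial and smaller components are covered here only by
Theorem~B and its corollary.

\noindent\textbf{B)} \emph{Does $N=1$ suffice in Theorem B? Does $N=0$ suffice
if $A=\C[Y][u][J/u]$ and $J$ defines a smooth subvariety of $Y$?}

\end{document}
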